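\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Rotor-Router Aggregation on Regular Trees by Counting Excursions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Landau and Levine used the sandpile group to prove that rotor-router aggregation on a regular tree, started from acyclic rotors, passes through every ball centered at the origin. We prove this by one short induction, which counts the chips entering a branch according to whether they settle or come back out. The proof uses only the definition of the model and applies to all initial rotors. A similar count gives their characterization of escape sequences, in every degree.
\end{abstract}

\section{Introduction}

In a rotor-router walk, introduced by Priezzhev et al.\ \cite{PDDK}, the random choices of a random walk are replaced by a fixed schedule. Every vertex has a cyclic ordering of its neighbors and a \emph{rotor} pointing to one of them. To take a step, a chip advances the rotor at its location by one place and then follows it. Propp's \emph{rotor-router aggregation} \cite{Kleber} builds a cluster from such walks. The first chip settles at the origin $o$, so that $A_1=\{o\}$. For $n>1$, the $n$-th chip walks from $o$ until it reaches a vertex outside $A_{n-1}$ and settles there; adding this vertex to $A_{n-1}$ gives $A_n$. The rotors are never reset.

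On the integer lattice the cluster is asymptotically a Euclidean ball \cite{LP}. On a regular tree, Landau and Levine \cite[Theorem~1.1]{LL} found its shape exactly. They proved the following theorem for \emph{acyclic} initial rotors, meaning that no two rotors point at each other.

\begin{theorem}
\label{ball}
Let $T$ be the infinite $d$-regular tree, $d\geq 3$. Let $B_r$ be the set of vertices within distance $r$ of $o$, and let
\[ b_r=\#B_r=1+d\,\frac{(d-1)^r-1}{d-2}. \]
For any cyclic orderings and any initial rotors, $A_{b_r}=B_r$ for all $r\geq 0$.
\end{theorem}

The proof in \cite{LL} identifies the rotor-router group with the sandpile group, takes the order of one of its elements from \cite{Levine}, and locates the chips by means of a harmonic function. The closest later result is due to Angel and Holroyd \cite[Proposition~22]{AH}: on a finite regular tree with arbitrary rotors, successive walks from the root to the leaves hit every leaf once before hitting any leaf twice. A result of this kind can be applied one sphere at a time, so the credit for removing acyclicity belongs to them. (We quote their proposition from \cite[section~1]{GLPZ}, and make no claim about the details of its proof.) Exact shapes on other graphs \cite{KL,HS} have been found by guessing the number of departures from each vertex and checking the guess against a uniqueness theorem \cite{KL,FL}.

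The routes through \cite{LL} and \cite{AH} both have two stages: a theorem about an auxiliary process with sinks at a fixed level, and then an induction on the radius that transfers it to aggregation. In section~2 we work with the aggregation process itself, and one induction does everything. No auxiliary process, group, harmonic function or abelian property is needed. The idea of describing a branch through the full turns of its top rotor is borrowed from the study of escapes to infinity, where it appears in \cite[section~4]{LL} and in the ``explosion formula'' of \cite{AH}.

The same idea handles the other principal result of \cite{LL}. Suppose that chips do not settle, and that each in turn walks from $o$ until it returns to $o$, or forever if it does not. Record $0$ for a return and $1$ for an escape. A finite binary word is an \emph{escape sequence} if it is the record of the first chips for some choice of initial rotors. Throughout the paper we write
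\[ c=d-1, \qquad s_h=1+c+\cdots+c^h, \]
and a subword consists of consecutive letters.

\begin{theorem}
\label{escape}
A binary word $a_1\ldots a_n$ is an escape sequence on $T$ if and only if, for all $1\leq j\leq d$ and $k\geq 1$, no subword of $a_ja_{j+d}a_{j+2d}\ldots$ of length $s_k$ has more than $c^k$ ones.
\end{theorem}

The case $d=3$ is \cite[Theorem~1.2]{LL}. We prove Theorem~\ref{escape} in section~3, which is not needed for Theorem~\ref{ball}. Section~4 contains two remarks and a question.

\section{Aggregation in a Branch}

In this section we prove Theorem~\ref{ball}. Divide the departures from each vertex into consecutive groups of $d$, called \emph{full turns}. All we need to know about rotors is that \emph{a full turn sends exactly one chip to each neighbor}. In particular, a vertex that is left infinitely often sends infinitely many chips to each neighbor. Hence no chip can walk forever in a finite cluster, and if we keep adding chips, every vertex makes infinitely many full turns.

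Root $T$ at $o$. For $x\neq o$, the \emph{branch} $T_x$ consists of $x$ and its descendants. It is \emph{filled to depth $h$} if its occupied vertices are precisely the $s_h$ vertices of $T_x$ within distance $h$ of $x$. An \emph{excursion} into $T_x$ begins when a chip steps to $x$ from the parent of $x$, and ends when that chip either settles or steps back to the parent. Excursions into $T_x$ take place one at a time, and the occupied part of $T_x$ changes only when one of them ends.

For any vertex $x$ and $q\geq1$, let $\tau(x,q)$ be the following moment: wait for the $dq$-th departure from $x$, and if it goes to a child $y$, wait also for the end of that excursion into $T_y$. No chip departs from $x$ during the second wait. So at time $\tau(x,q)$ the vertex $x$ is occupied, it has sent exactly $q$ chips to each neighbor, and exactly $q$ excursions into the branch of each child have ended.

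\begin{lemma}
\label{fill}
Let $q_h=s_0+\cdots+s_h$. For every $x\neq o$ and $h\geq 0$, when exactly $q_h$ excursions into $T_x$ have ended, $T_x$ is filled to depth $h$.
\end{lemma}

\begin{proof}
We use induction on $h$. The first excursion into $T_x$ ends with a chip settling at $x$, which is the case $h=0$.

For $h\geq1$, look at time $\tau(x,q_{h-1})$. By the inductive hypothesis the branch of every child of $x$ is filled to depth $h-1$, so $T_x$ is filled to depth $h$. Now count the excursions into $T_x$ that have ended by this time. Exactly $s_h$ ended by settling, one for each occupied vertex. Exactly $q_{h-1}$ ended with a step to the parent, one for each full turn of $x$. The total is $s_h+q_{h-1}=q_h$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ball}]
We have $A_1=B_0$. For $r\geq1$, Lemma~\ref{fill} shows that at time $\tau(o,q_{r-1})$ the branch of every child of $o$ is filled to depth $r-1$. The cluster at that time is therefore $B_r$. Since $\#A_n=n$ for all $n$, this cluster is $A_{b_r}$.
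\end{proof}

\section{Escapes and Returns}

We turn to Theorem~\ref{escape}, in which chips do not settle. A chip that never returns to $o$ visits each vertex finitely often, since otherwise it would visit every vertex. It therefore leaves the rotors in a well-defined state for the next chip.

An excursion into $T_x$ now has outcome $0$ if the chip steps back to the parent of $x$, and outcome $1$, an escape, if it never does. An escaping chip leaves $x$ for a last time, so the escapes in $T_x$ correspond one-to-one to the escapes in the branches of its children. The outcomes of successive excursions into $T_x$ depend only on the initial rotors in $T_x$. Call a finite word \emph{realizable at $x$} if, for some choice of these rotors, it lists the first outcomes.

Call a binary word \emph{admissible} if for each $k\geq0$, every subword of length at most $s_k$ has at most $c^k$ ones. It is enough to check subwords of length exactly $s_k$ for $k\geq 1$. Indeed, the case $k=0$ is automatic, and a subword shorter than $s_k=1+cs_{k-1}$ splits into $c$ pieces of length at most $s_{k-1}$, so the remaining cases follow by induction on $k$.

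The construction in the next proof extends the one given for $d=3$ in \cite{LL}.

\begin{lemma}
\label{realize}
For every $x\neq o$, a word is realizable at $x$ if and only if it is admissible.
\end{lemma}

\begin{proof}
We check the bound for realizable words by induction on $k$. Let $k\geq 1$, and suppose that a run of at most $s_k$ consecutive excursions into $T_x$ includes more than $c^k$ escapes. During this run $x$ sends fewer than $s_k-c^k=s_{k-1}$ chips to its parent, and hence at most $s_{k-1}$ to each child. By the inductive hypothesis at most $c^{k-1}$ chips escape through each of the $c$ children, a contradiction.

Conversely, we realize an admissible word $a$ by induction on its length $n$. The empty word needs no proof. The word $0$ is realized by making the first departure from $x$ go to the parent, and the word $1$ by pointing every rotor in $T_x$ to its parent. Let $n\geq2$. If $a$ begins with $0$, make the first departure from $x$ go to the parent, and delete this letter. If $a$ begins with $1$, point the rotor at $x$ to the parent. In both cases it remains to produce a word
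\[ 1^{j_1}0\;1^{j_2}0\;\cdots\;1^{j_\ell}0, \]
whose last zero may be absent, starting with the rotor at $x$ pointing to the parent. Here $\ell<n$, since either a letter was deleted or the first block has at least two letters.

Any run of at most $s_k$ consecutive blocks has at most $c^{k+1}$ ones. Otherwise its first $c^{k+1}+1$ ones, together with the at most $s_k-1$ zeros between them, would form a subword of length at most $s_{k+1}$, contrary to admissibility. In particular $j_i\leq c$ for each $i$.

Deal the ones, from left to right, to the $c$ children of $x$ in rotation. For each child $y$, let $a^y$ be the binary word of length $\ell$ whose $i$-th letter is the number of ones dealt to $y$ from block $i$. A run of at most $s_k$ blocks gives $y$ at most $c^k$ ones, so $a^y$ is admissible. By induction we can choose rotors in each $T_y$ realizing $a^y$. In the $i$-th full turn from our starting position, $x$ begins the $i$-th excursion into each $T_y$, exactly $j_i$ of which escape, and then sends a chip to its parent. The resulting outcomes for $T_x$ are $1^{j_i}0$.
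\end{proof}

\begin{proof}[Proof of Theorem~\ref{escape}]
Number the neighbors of $o$ as $x_1,\ldots,x_d$ in the order in which they are served. The excursions into $T_{x_j}$ are the walks of chips $j,j+d,j+2d,\ldots$. The rotors in the $d$ branches can be chosen independently, so it suffices to apply Lemma~\ref{realize} at each $x_j$.
\end{proof}

\section{Concluding Remarks}

Write $|x|$ for the distance from $o$ to $x$. The argument of section~2 proves $A_{\#B_r}=B_r$ on any infinite, locally finite tree in which the degree of $x$ depends only on $|x|$. A full turn at $x$ then has $\deg x$ departures. If $s_h(k)$ counts the vertices down to depth $h$ in a branch rooted at level $k$, the numbers in Lemma~\ref{fill} become $q_0(k)=1$ and $q_h(k)=s_h(k)+q_{h-1}(k+1)$.

On the regular tree, the numbers $q_h$ also connect Theorem~\ref{ball} with the least action principle of Friedrich and Levine \cite{FL}, whose argument yields a second proof. Fix $r$ and set $w(x)=q_{r-|x|-1}$, where $q_h=s_h=0$ for $h<0$. From $s_h=1+cs_{h-1}$ for $h\geq0$ and $b_r=1+ds_{r-1}$ we get
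\[ b_r\mathbf{1}_{\{x=o\}}+\sum_{y\sim x}w(y)=d\,w(x)+1, \qquad x\in B_r. \]
Suppose that, while the first $b_r$ chips are run, some vertex $x$ makes more than $d\,w(x)$ departures, and consider the first such departure. Since $w$ vanishes at level $r$, we have $x\in B_r$. Each neighbor $y$ has so far sent at most $w(y)$ chips to $x$. Counting the chips placed at $o$, there have thus been at most $d\,w(x)+1$ arrivals at $x$. The first of these settled, so the departure is impossible. Hence no chip leaves $B_r$, and the $b_r$ chips fill it.

Finally, which infinite vertex-transitive graphs satisfy $A_{\#B_r}=B_r$ for all $r$ and all rotors? The square lattice does not, since its graph balls are diamonds while its cluster is asymptotically a disk \cite{LP}. We do not know a characterization.

\end{document}
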